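\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Smoothing Gorenstein curves of genus at most eight}
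\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Contractions of multiscale differentials produce Gorenstein curve
singularities, which are smoothable by construction. We determine the
genera in which all Gorenstein curves are smoothable. Every reduced
Gorenstein curve of arithmetic genus at most eight is a limit of smooth
curves, while the moduli stack of reduced Gorenstein curves of genus nine
has exactly two irreducible components. The general member of the second
component is a union of sixteen concurrent lines. The proof treats a
Gorenstein singularity as a Lagrangian subalgebra for the residue pairing
and simplifies it by explicit deformations.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $\cG_g$ be the moduli stack of connected, reduced, projective
Gorenstein curves of arithmetic genus $g$ over $\C$. It contains the stack
$\cM_g$ of smooth curves as an open substack, and a curve is smoothable if
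it lies in the closure of $\cM_g$. Gorenstein curves underlie many
alternative compactifications of moduli spaces of curves and maps; see
\cite{S11,RSW19,B22} for genus one and two.

Smoothable Gorenstein curves are closely tied to degenerations of
differentials. Ranganathan and Wise conjectured that the upper levels of a
smoothable multiscale differential can be contracted to Gorenstein
singularities. Battistella and Bozlee proved this for hyperelliptic
differentials \cite{BB23}, and D.~Chen and Q.~Chen proved it for all
one-parameter degenerations \cite{CC24}. The resulting singularities with
$\mathbb G_m$-action are studied in \cite{CY25}.

It is natural to ask whether all Gorenstein singularities are reached in
this way. Mumford showed that reduced curves need not be smoothable
\cite{M75}, and Stevens showed that there are non-smoothable Gorenstein
curves in every genus $g\ge 11$ \cite{St25}. To our knowledge, positive
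results covering all Gorenstein singularities of a given genus have relied
on their classification, which is available up to genus three
\cite{S11,B22,B24}. In this paper we find the exact bound.

We begin with some notation. For a reduced curve singularity $R$ with $r$
branches and delta invariant $\delta(R)$, the genus of $R$ is
$g(R)=\delta(R)-r+1$. We write $e(R)$ for the embedding dimension. The
arithmetic genus of a connected reduced projective curve $X$ is
\begin{equation}
\label{eq:genus}
\sum_{q\in \operatorname{Sing}X} g(\cO_{X,q})+\sum_C g(C)+b_1 .
\end{equation}
Here $C$ runs over the components of the normalization, and $b_1$ is the
first Betti number of the graph whose vertices are the points $q$ and the
components $C$, and whose edges are the branches. In particular, $R$ is the
only singularity of some curve of arithmetic genus $g(R)$. Deformations of
the singular points of a reduced curve always extend to the curve, so $X$
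is smoothable if and only if its singularities are.

One family of singularities plays a special role. Let $L\subset\C^{2n}$ be
an $n$-dimensional isotropic subspace for the form $\sum z_i^2$, and let
\[
R_L=\Big\{(f_i)\in\prod_{i=1}^{2n}\C\{t_i\} :
f_1(0)=\dots=f_{2n}(0),\ \big(f_i'(0)\big)_i\in L,\
\sum_i f_i''(0)=0\Big\}.
\]
This is a Gorenstein singularity of genus $n+1$. For general $L$ and
$n\ge 3$, it is the cone over the set $\Gamma_L\subset\bbP^{n-1}$ of $2n$
points given by the coordinate functions on $L$. Such sets are classically
called self-associated \cite{EP00}. Let $X_L\in\cG_{n+1}$ be the curve
obtained by gluing $2n$ projective lines, with coordinates $t_i$, to form
the singularity $R_L$. The subspaces $L$ form two irreducible families of
dimension $\binom n2$, exchanged by $t_1\mapsto -t_1$. Hence the curves
$X_L$ form an irreducible subset of $\cG_{n+1}$.

\begin{theorem}
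\label{thm:main}
{\rm (i)} For $g\le 8$, the stack $\cG_g$ is irreducible. Equivalently,
every reduced Gorenstein curve singularity of genus at most eight is
smoothable.

{\rm (ii)} The stack $\cG_9$ has exactly two irreducible components, namely
the closure of $\cM_9$ and the closure of the locus of curves $X_L$ with
$L\subset\C^{16}$. The stack $\cG_g$ is reducible for every $g\ge 9$.
\end{theorem}

There is no assumption on the number of branches or on the existence of a
grading. We deduce the theorem from a statement that holds in every genus.

\begin{theorem}
\label{thm:dense}
Every nonempty open substack of $\cG_g$ contains a curve each of whose
singularities $R$ satisfies one of the following conditions:
\begin{enumerate}
\item[(a)] $R\cong R_L$ for some $L$, and $g(R)\ge 9$;
\item[(b)] $5\le e(R)\le g(R)-5$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} is the counterpart for curves of two results on
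finite schemes. These are all smoothable up to length seven \cite{CEVV09},
and the Gorenstein ones are smoothable up to length thirteen \cite{CJN15}.
As in \cite{CJN15}, we deform a given object to a simpler one instead of
smoothing it in one step.

The proofs are in Section~\ref{sec:proof}. The residue pairing, which
controls the descent of differentials in \cite{CC24}, makes a Gorenstein
singularity into a Lagrangian subalgebra. A set of branches interacts with
the other branches only through a finite-dimensional algebra with a
quadratic form. We may therefore split or smooth those branches, provided
this algebra stays constant. A few deformations of this kind reduce
everything in genus at most nine to the singularities $R_L$ and to
embedding dimension at most four.

This reduction is the new part of the paper. The two remaining cases rest
on earlier work. Reduced Gorenstein curve singularities with $e\le 3$ are
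complete intersections, and those with $e=4$ are smoothable by Waldi
\cite{W79}. For $R_L$ we use theorems of Petrakiev \cite{P09} and Mukai
\cite{Mu10} on linear sections of homogeneous varieties, which account for
the number eight. The relation between self-associated sets and canonical
curves is discussed in \cite{EP00,P09,St25}; see also \cite{SA26}.
Section~\ref{sec:ex} gives examples and returns to multiscale
differentials.

\section{Proof of the Theorems}
\label{sec:proof}

\subsection*{The residue pairing}
We work with analytic local rings. Let $R$ be a singular reduced curve germ
with maximal ideal $\m$ and normalization
$\bar R=\prod_{i=1}^r\C\{t_i\}$, and put $J=\prod t_i\C\{t_i\}$. A product
of subspaces means the span of the products. A \emph{lattice} is a vector
space lying between $J^k$ and $J^{-k}$ for some $k$.

Let $\omega$ be a meromorphic differential that is nonzero on every branch,
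and let $c_i$ be its pole orders. Set
\[
\pair fh=\sum_{i=1}^r\Res_{t_i=0}(fh\,\omega).
\]
Taking orthogonal complements is an involution on lattices. It exchanges
sums and intersections and preserves relative codimensions. By
Rosenlicht's description of the dualizing module \cite[IV, \S3]{Se88}, $R$
is Gorenstein if and only if $R=R^\perp$ for some $\omega$. In that case
$\omega$ generates the dualizing module, the conductor is
$\prod t_i^{c_i}\C\{t_i\}$, and
\[
\sum c_i=2\delta(R),\qquad \sum (c_i-2)=2g(R)-2 .
\]
If $R$ is not Gorenstein, the exponents of its conductor add up to less
than $2\delta(R)$.

A Gorenstein singularity with $c_i=1$ for some $i$ is a node. Indeed, it is
the transversal union of the $i$th branch and another curve. Take
$x=t_i+x'$, with $x'$ general in the maximal ideal of the other curve. Then
$t_i$ lies in the socle of the Gorenstein ring $R/xR$, but not in the
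square of its maximal ideal, so $R/xR$ has length two. From now on we
assume that $c_i\ge 2$ for all $i$. Thus
$J^\perp=\prod t_i^{c_i-1}\C\{t_i\}$ is contained in $J$.

\begin{lemma}
\label{lem:M}
If $R=R^\perp$, then $M=\m+J^\perp$ satisfies
\begin{equation}
\label{eq:M}
M\subset J,\qquad M=M^\perp,\qquad M^2\subset M,
\end{equation}
and $R=\C+\{f\in M:\pair f1=0\}$. Conversely, for any lattice $M$
satisfying \eqref{eq:M}, this formula defines a Gorenstein singularity with
conductor exponents $c_i$ and with $M=\m+J^\perp$.
\end{lemma}

\begin{proof}
We have $\m^\perp=(R\cap J)^\perp=R+J^\perp=\C+M$. Hence
$M^\perp=\m^\perp\cap J=M$, and $\m=(\C+M)^\perp$ is the kernel of
$\pair{\cdot}{1}$ on $M$. Also $M^2\subset\m^2+JJ^\perp\subset\m$, since
$JJ^\perp$ is the conductor.

Adding a form with at most simple poles to $\omega$ does not change
$\pair fh$ for $f\in J$ and $h\in\bar R$. For the converse, we may
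therefore assume $\pair11=0$. The kernel $\m$ of $\pair{\cdot}{1}$ on $M$
contains $M^2$ but not $J^\perp$. So $R=\C+\m$ is an isotropic subring, and
$M=\m+J^\perp$. Both $R$ and $M$ contain $\m$ with codimension one, whence
$R=R^\perp$.
\end{proof}

As the proof shows, we may change $\omega$ by simple poles when we work
with $M$. On any branch we can then choose a coordinate in which
$\omega=dt_i/t_i^{c_i}$.

Let $a_i$ be the least order of an element of $M$ on the $i$th branch. Then
$t_i^{c_i-a_i}$ lies in $M^\perp=M$, so $c_i\ge 2a_i$. If all $c_i\ge3$, it
follows that $a_i<c_i-1$, and a general $x\in\m$ has order $a_i$ on each
branch. Let $\nu(R)$ be the number of idempotents of $\bar R$ that preserve
$M$. We call $M$ \emph{indecomposable} if $\nu(R)=2$.

\begin{lemma}
\label{lem:edim}
Suppose that all $c_i\ge3$, that $M$ is indecomposable, and that
$e(R)\ge3$. Then
\[
e(R)=g(R)-1-\gamma,\qquad\text{where }
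\gamma=\dim\,(\m^2+J^\perp)/J^\perp .
\]
\end{lemma}

\begin{proof}
Let $y\in(\m^2)^\perp$, so that $y\m\subset\m^\perp=\C+M$. Suppose
$yf\notin M$ for some $f\in\m$. Then $yf$ is a unit of the local ring
$\C+M$, and so $\m=f(\C+M)$. Since $R$ has codimension one in $\C+M$, this
gives $e(R)\le2$, a contradiction. Hence $y\m\subset M$. Comparing orders
gives $y\in\bar R$, and then $yM\subset M$.

The ring $\{y\in\bar R: yM\subset M\}$ has no nontrivial idempotents, so it
lies in $\C+J$. Therefore $\m^2\supset(\C+J)^\perp=\m\cap J^\perp$.
Finally, $\m/(\m\cap J^\perp)=M/J^\perp$ has dimension
$\frac12\dim J/J^\perp=g(R)-1$.
\end{proof}

\subsection*{Simplifying deformations}
The \emph{complexity} of a Gorenstein curve is the triple
$(\sum\delta,\sum g,\sum\nu)$, summed over its singular points, with
$\nu=0$ for a node. We order these triples lexicographically. We say that
$R$ \emph{can be simplified} if it has a one-parameter deformation whose
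nearby fibers have smaller complexity. These fibers are again reduced and
Gorenstein. A smoothable singularity can of course be simplified. We put
$\Lambda=\C\{\eps\}$.

The first deformation is a form of Knudsen's stabilization \cite{K83}. For
the removal of branches with $c_i=2$, see also \cite{Bo26}.

\begin{lemma}
\label{lem:two}
If $r\ge2$ and $c_1=2$, then $R$ can be simplified.
\end{lemma}

\begin{proof}
We have $M=t_1\C\{t_1\}\times M'$. By Lemma~\ref{lem:M}, $M'$ defines a
Gorenstein singularity $(R',\m')$ on the other branches, and
$\delta(R')=\delta(R)-1$. Let $s=t_2^{c_2-1}$, and scale $t_1$ so that
$\varphi=t_1+s$ lies in $\m$. Then $R=\m'\oplus\C\{\varphi\}$, with
$f\varphi=fs$ for $f\in\m'$.

Let $\Phi=t_2^{c_2}/(t_2-\eps)$ on the branch with coordinate $t_2$, and
let $\Phi=0$ on the remaining branches of $R'$. For $f\in R'\{\eps\}$, the
function $(f-f|_{t_2=\eps})\Phi$ lies in
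$t_2^{c_2}\C\{t_2,\eps\}\subset R'\{\eps\}$. Hence
\[
R'\{\eps\}[\Phi]=R'\{\eps\}\oplus\bigoplus_{k\ge1}\Lambda\Phi^k .
\]
This ring is flat over $\Lambda$. Modulo $\eps$ it is $\m'\oplus\C[\Phi]$
with $f\Phi=fs$ for $f\in\m'$, so it defines a deformation of $R$. For
$\eps\ne0$, the fiber is the curve $R'$ with the point $t_2=\eps$ removed.
\end{proof}

\begin{lemma}
\label{lem:decomposable}
If $c_i>2a_i$ for all $i$ and $M$ is decomposable, then $R$ can be
simplified.
\end{lemma}

\begin{proof}
Write $M=M_1\times M_2$, with branch $1$ in the first factor and branch $2$
in the second. For $i=1,2$, put $u_i=t_i^{c_i-1-a_i}$ and
$N_i=M_i+\C u_i$. The element $u_i$ is not orthogonal to $M$, so
$N_i/N_i^\perp$ has dimension two. Every element of $N=N_1\times N_2$ has
order at least $a_i$ on branch $i$. It follows that $\pair{N^2}{u_i}=0$,
and hence $\pair{N^2}{N}=0$.

Thus every Lagrangian plane in $N/N^\perp$ gives a lattice satisfying
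\eqref{eq:M}. These planes form two pencils, and only four of them are
products. Move $M$ in its pencil, and apply Lemma~\ref{lem:M} to obtain a
deformation of $R$ with constant $\delta$ and $g$. An idempotent that does
not preserve $M$ does not preserve the nearby lattices either. Hence $\nu$
drops.
\end{proof}

The remaining deformations all come from one construction. A \emph{triple}
$(Y,\omega,N)$ consists of a reduced curve multigerm $Y$, a meromorphic
differential $\omega$ on its branches, and a lattice $N$ with
$N^\perp\subset N\subset\cO_Y$ and $N^2\subset N$. When we restrict to a
set of branches, $J$ and $\perp$ refer to those branches only.

Let $\cY$ be a flat deformation of $Y$ over $\Lambda$. We say that a
$\Lambda$-submodule $\cN\subset\cO_\cY$ \emph{extends} $N$ if it contains
an ideal whose quotient is finite over $\Lambda$, and $\cO_\cY/\cN$ is free
with reduction $\cO_Y/N$. A \emph{deformation of the triple} consists of
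such a $\cY$, a meromorphic relative differential extending $\omega$, and
submodules $\cN'\subset\cN$ extending $N^\perp\subset N$, such that
\[
\cN^2\subset\cN,\qquad \pair{\cN}{\cN'}=0 .
\]
Here $\pair fh\in\Lambda$ is the sum of the residues of $fh\omega$ on the
fiber $Y_\eps$. It is holomorphic in $\eps$, being an integral over the
boundary circles.

The free module $\cW=\cN/\cN'$ inherits the form $\pair fh$ and the
trilinear form $\pair{f_1f_2}{f_3}$. The first is nondegenerate, because it
is so at $\eps=0$. It follows that $\cN\cN'\subset\cN'$, so $\cW$ has a
multiplication, which is determined by the two forms. We call the
deformation \emph{admissible} if there is a surjection
$p\colon\cW\to\Lambda^j$, for some $j\ge0$, such that
$(\ker p)^\perp\subset\ker p$ and the trilinear form is the pullback of a
form with constant coefficients.

A triple is a \emph{block} of $R$ if the branches of $Y$ are some of the
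branches of $R$, with the same $\omega$, and the projection of $M$ to these
branches lies in $N$. Extending by zero, we then have
$N^\perp\subset M^\perp=M$.

\begin{lemma}
\label{lem:block}
An admissible deformation of a block of $R$ induces a deformation $X_\eps$
of $R$ for which $\delta(X_\eps)-\delta(Y_\eps)$ is constant, where
$\delta$ denotes the total delta invariant. The common zeros of $\cN$ on
$Y_\eps$ and the origins of the other branches all map to one point of
$X_\eps$.
\end{lemma}

\begin{proof}
The coordinates of $p$ are given by pairing with a basis of the isotropic
submodule $(\ker p)^\perp$. Extend this basis to $j$ mutually orthogonal
hyperbolic pairs, and choose an orthonormal basis of their orthogonal
complement. This is possible because $\Lambda$ is local and its units have
square roots. In the resulting basis of $\cW$, both forms have constant
coefficients. So there is an isomorphism
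$\cW\cong(N/N^\perp)\otimes\Lambda$ that respects the pairing and the
multiplication, and is the identity at $\eps=0$.

Let $\bar R'$ be the normalization of the other branches, and put
$\cO=\cO_\cY\times\bar R'\{\eps\}$. The quotient $M/N^\perp$ is an
isotropic subalgebra of $(N/N^\perp)\times\bar R'$. Take the corresponding
constant family in $\cW\times\bar R'\{\eps\}$, and let
$\tilde M\subset\cN\times\bar R'\{\eps\}$ be its preimage. It extends $M$,
is isotropic, and is closed under multiplication. The map
$\pair{\cdot}{1}\colon\tilde M\to\Lambda$ vanishes on $\tilde M^2$. It is
surjective, since it is so at $\eps=0$. Hence
\[
\cR=\Lambda+\{f\in\tilde M:\pair f1=0\}
\]
is a subring of $\cO$ that extends $R$. It contains $\psi\cO$ for some
$\psi$ such that $\cO$ is finite over $\C\{\eps,\psi\}$, so it is an
analytic algebra. As $\cO/\cR$ is finite and free over $\Lambda$, the ring
$\cR$ is a flat deformation of $R$ with constant colength in $\cO$. The
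last assertion holds because $\tilde M$ vanishes at all the points in
question.
\end{proof}

\begin{lemma}
\label{lem:split}
If $a_i\ge2$ and $c_i<4a_i$ for some $i$, then $R$ can be simplified.
\end{lemma}

\begin{proof}
Drop the index $i$ and write $\omega=dt/t^c$. Consider the block with
$\cO_Y=\C\{t\}$ and $N=t^a\cO_Y$. Take $\cO_\cY=\C\{t,\eps\}$ and
$\cN=x\cO_\cY$, where $x=t^{a-1}(t-\eps)$.

If $c=2a$, extend $\omega$ as $dt/x^2$ and take $\cN'=\cN$. Then $\cW=0$.

If $c>2a$, put $h=t^{c-2a-1}(t-\eps)$, extend $\omega$ as $dt/(x^2h)$, and
take $\cN'=xh\cO_\cY$. Division by $x$ identifies $\cW$ with
$\cO_\cY/(h)$, and the two forms become
\[
\sum\Res\big(f_1f_2\,dt/h\big),\qquad
\sum\Res\big(f_1f_2f_3\,t^{3a-c}dt\big).
\]
If $c\le3a$, the second form vanishes. Otherwise it is the pullback of a
constant form under $p\colon\cW\to\Lambda[t]/(t^j)$, where
$j=c-3a\le a-1$. The complement $(\ker p)^\perp$ is generated by
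$h/t^j=t^{a-1}(t-\eps)$, which lies in $\ker p$.

In each case the deformation is admissible. By Lemma~\ref{lem:block},
$X_\eps$ has the same total $\delta$ as $R$, and it has a point with at
least $r+1$ branches. Hence $\sum g$ drops.
\end{proof}

In the next lemma, $x\in\m$ is a nonzerodivisor. On a chosen set of
branches we put $\omega'=x^2\omega$, and we write $\pair{\cdot}{\cdot}'$
and $\perp'$ for the pairing and the complements that it defines.

\begin{lemma}
\label{lem:twist}
On the chosen branches, let $P\subset J$ be a lattice with $P^2\subset P$
and $x\in P^{\perp'}\subset P$. Suppose that the projection of $M$ lies in
$x(\C+P)$. Then $R$ can be simplified in each of the following cases:
\begin{enumerate}
\item[(a)] $\C+P$ is the local ring of a singular plane curve;
\item[(b)] $P=P^{\perp'}$, $\dim P/J^{\perp'}\le2$, and $\omega'$ has a
pole of order at least three on each chosen branch.
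\end{enumerate}
\end{lemma}

\begin{proof}
We first show that it suffices to find a deformation
$(\cY,\omega',\cP'\subset\cP)$ of a triple $(Y,\omega',P)$ with
$\delta(Y_\eps)<\delta(Y)$. This deformation need not be admissible.

Since $1\notin P$, there is $s\in\cP'$ with $\pair s1'=1$. Lift $x$ to
$\tilde x\in\cP'$. After adding an element of $\eps\Lambda s$, we may
assume that $\rho=\pair{\tilde x}{1}'$ is constant. Put
\[
\cA=\Lambda+\cP,\qquad \cA'=\{f\in\cP':\pair f1'=0\}.
\]
The form $\omega'/\tilde x^2$ and the submodules
$\tilde x\cA'\subset\tilde x\cA$ deform the block $(Y,\omega,x(\C+P))$ of
$R$. Its module $\cW$ is $\cA/\cA'$ with the form $\pair{\cdot}{\cdot}'$.
The homomorphism $p\colon\cA\to\cA/\cP=\Lambda$ is given by pairing with
the isotropic element $s$, and the trilinear form is
\[
\pair{\tilde x}{f_1f_2f_3}'=\rho\,p(f_1)p(f_2)p(f_3).
\]
So this deformation is admissible, and Lemma~\ref{lem:block} lowers
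$\delta(R)$.

Both cases use the following observation. Let $F(u,v)=0$ be a singular
reduced plane curve germ on which $u$ and $v$ are nonzerodivisors. Write
the equation of a deformation as $uA+vB=0$. Let $\cO$ be its ring, let
$I=(u,v)\cO$, and let $\eta$ generate its relative dualizing module. Put
\[
\varphi=A/v=-B/u .
\]
Then $I\varphi\subset\cO$. The restriction $\varphi_0$ to $\eps=0$ is not
regular. Indeed, if it were the class of $w\in\C\{u,v\}$, then $A_0-wv$ and
$B_0+wu$ would be multiples of $F$, giving $F\in(u,v)F$. Thus, for the
pairing defined by $\eta_0$, the complement of the maximal ideal of
$\cO_0=\cO/\eps\cO$ is $\cO_0+\C\varphi_0$.

In case (a), take $\cO_Y=\C+P$. Its dualizing module is
$\cO_Y^{\perp'}\omega'$, so $\omega'=\eta_0/z$ for some
$z\in\cO_Y^{\perp'}\subset P$. Choose the coordinates so that $z$ lifts to
an element $\alpha u+\beta v^2$ of $\C\{u,v\}$, again denoted by $z$. Let
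$\cY$ be given by $F=\eps u$, so that $B\in I$. Its nearby fibers are
smooth at the origin, and smooth elsewhere by Bertini's theorem. Take
\[
\omega'=\eta/z,\qquad \cP=I,\qquad \cP'=z(\cO+\Lambda\varphi).
\]
We have $z\varphi=-\alpha B+\beta vA\in I$, so $\cP'\subset\cP$. By the
observation, $\cP'$ extends $P^{\perp'}$ and $\pair{\cP}{\cP'}'=0$. This is
the required deformation.

In case (b), write $P=P_1\times P_2$ with $P_1$ indecomposable, where $P_2$
may be absent. By Lemma~\ref{lem:M}, $P_1$ defines a Gorenstein singularity
$(R_1,\m_1)$. Its genus is two or three. By Lemma~\ref{lem:edim}, it is a
plane curve $F=0$. Since it is not a node, we can choose the coordinates so
that $F\in\C u^2+(u,v)^3$. Deform it to
\[
F+\eps(u^2+\alpha v^3)=0,
\]
with $\alpha\in\C$ general. The nearby fibers have a cusp at the origin and
are smooth elsewhere.

We can take $A\in\Lambda u+I^2$ and $B\in I^2$. Then multiplication by
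$\varphi$ acts on the generators $u,v$ of $I$ through a matrix that is
nilpotent modulo $I$. So $I\varphi\subset I$, and $\varphi^2\in I$ by the
Cayley--Hamilton theorem. Hence $\cP_1=I+\Lambda\varphi$ satisfies
$\cP_1^2\subset I$. Its special fiber is
$\m_1+\C\varphi_0=\m_1^\perp\cap J=P_1$, with the complement taken for
$\eta_0$. The ring $\Lambda+\cP_1$ contains $\cO$ with colength one in each
fiber. It is therefore a smoothing of $\C+P_1$, which has delta invariant
$\delta(R_1)-1>0$.

Since $\pair{\m_1}{1}'=0$, we have $\omega'=w\eta_0$ on these branches,
with $w\in\C+P_1$. Lift $w$ to $\Lambda+\cP_1$ and extend $\omega'$ as
$w\eta$. Then $\cP_1$ is isotropic, because $w\cP_1^2\subset I$. On the
branches of $P_2$, take the constant family with $Y$ smooth there. The
product, with $\cP'=\cP$, is the required deformation.
\end{proof}

\begin{lemma}
\label{lem:line}
Consider $k\ge1$ branches with $c_i=4$, on each of which $x\in\m$ has order
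one, and put $\lambda_i=\Res_{t_i=0}(x^3\omega)$. Let $y=(y_i)\in\C^k$ have
distinct coordinates. Suppose that the projection of $M$ lies in
$N=\C x+\C xy+J^2$, and that $\sum\lambda_iy_i^j=0$ for $0\le j\le3$. Then
$R$ can be simplified.
\end{lemma}

\begin{proof}
Choose coordinates with $x\equiv t_i$ modulo $t_i^2$ and
$\omega=\lambda_i\,dt_i/t_i^4$. On $\bbP^1$ with coordinate $u$, put
$D=\sum[y_i]$ and
\[
\eta=-\sum_i\frac{\lambda_i\,du}{u-y_i}.
\]
All $\lambda_i$ are nonzero, and the assumption says that $\eta$ vanishes
to order at least three at infinity. So
$\operatorname{div}\eta=H+3[\infty]-D$, where $H$ is effective of degree
$k-5$ and disjoint from $D$. Choose an effective divisor $E$ of degree four
that is disjoint from $D$. Put $Z=H+E$, and let $\xi$ be a rational
function with divisor $Z+[\infty]-D$. Then
\begin{equation}
\label{eq:div}
\operatorname{div}(\eta/\xi^3)=2D-2Z-E .
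\end{equation}

Let $\cY$ be the germ at the vertex of the cone with ring
$\bigoplus_{j\ge0}H^0(jD)\eps^j$. It is a smoothing of the ordinary
$k$-fold point $Y$, whose ring is $\C+J$. We identify $t_i$ with the
restriction of $\eps\xi$ to the branch over $y_i$. Near that branch,
$u-y_i$ equals $\eps/t_i$ times a unit depending only on $u$. So $\eta$
restricts to $\lambda_i\,dt_i/t_i$ at $\eps=0$, and $\eta/(\eps\xi)^3$
extends $\omega$.

Let $\cN$ and $\cN'$ be the ideals generated by
\[
\bigoplus_j H^0(jD-Z)\eps^j\qquad\text{and}\qquad
\bigoplus_j H^0(jD-Z-E)\eps^j .
\]
Their quotients are free over $\Lambda$, of ranks $k-1$ and $k+3$. We have
$H^0(D-Z)=\C\xi+\C u\xi$, and $H^1(jD-Z)=0$ for $j\ge1$. Hence $\cN$
extends $N$. By \eqref{eq:div}, $\pair{\cN}{\cN'}=0$. Since
$\dim N/N^\perp=2k-2(k-2)=4$, it follows that $\cN'$ extends $N^\perp$.

The trilinear form vanishes by \eqref{eq:div}, because $3Z\ge2Z+E$. So this
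is an admissible deformation of a block, and Lemma~\ref{lem:block} lowers
$\delta(R)$ by $k-1$.
\end{proof}

We now show that these deformations are enough.

\begin{proposition}
\label{prop:reduction}
Let $R$ be a Gorenstein singularity that cannot be simplified. Then either
all $c_i=3$, or $5\le e(R)\le g(R)-5$.
\end{proposition}

\begin{proof}
Since $R$ is not smoothable, $e(R)\ge5$ by \cite{W79}. In particular, $R$
is not a node or a cusp, so all $c_i\ge3$ by Lemma~\ref{lem:two}. By
Lemma~\ref{lem:split}, each branch has $(a_i,c_i)=(1,3)$ or $c_i\ge4a_i$.
Put $d_i=c_i-1-2a_i$. Each branch is then of one of three kinds:
\begin{equation}
\label{eq:kinds}
(a_i,c_i,d_i)=(1,3,0),\qquad (a_i,c_i,d_i)=(1,4,1),\qquad
\text{or}\quad d_i>a_i .
\end{equation}
By Lemma~\ref{lem:decomposable}, $M$ is indecomposable. Suppose that some
$d_i>0$ and that $e(R)\ge g(R)-4$. Lemma~\ref{lem:edim} gives
$\gamma\le3$. We will simplify $R$.

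Choose $x\in\m$ of order $a_i$ on each branch. Let
\[
B=\prod_i\C\{t_i\}/(t_i^{d_i}),
\]
and let $U\subset B$ be the image of $x^{-1}M$, which is also the image of
$x^{-1}\m$. Multiplication by $x^2$ embeds $B$ in $J/J^\perp$. The form
$x^3\omega$ has poles of order $d_i+1-a_i\le d_i$, so
$\lambda(f)=\pair{x^3}{f}$ is a well-defined functional on $B$. From
\eqref{eq:M} we obtain
\begin{equation}
\label{eq:U}
1\in U,\qquad xU^2\subset U,\qquad \lambda(U^3)=0,\qquad
\dim U^2=\gamma\le3 .
\end{equation}

\emph{Case 1: there are two branches with $d_i=1$ on which every element of
$U$ takes equal values.}
On these two branches, $M$ projects into $x(\C+J)$, and $\C+J$ is a node.
The form $\omega'=x^2\omega$ has double poles, so $J^{\perp'}=J$.
Lemma~\ref{lem:twist}(a) applies with $P=J$. We exclude this case from now
on.

\emph{Case 2: $U$ is not a subalgebra of $B$.}
Then $2\le\dim U<\dim U^2\le3$, so $\dim U=2$. If $x\ne0$ in $B$, then
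\eqref{eq:U} gives $U=\C+\C x$ and $x^2\in U$, a contradiction. So $x=0$ in
$B$, and all $d_i\le1$ by \eqref{eq:kinds}. Thus $B=\C^k$ and $U=\C+\C y$.
The coordinates of $y$ are distinct, as we are not in Case~1. Since
$\lambda(U^3)=0$, Lemma~\ref{lem:line} applies.

\emph{Case 3: $U$ is a subalgebra of $B$.}
Then $\dim U\le3$ and $\lambda(U)=0$. Choose a local factor $U_1$ of $U$.
It is supported on a set of branches with $d_i\ge1$. If all of these have
$d_i=1$, then $U_1=\C$. As $\lambda$ is nonzero on each such branch, there
must be at least two of them, and we are in Case~1.

So the set $S$ of branches of $U_1$ with $d_i\ge2$ is nonempty. From here
on we work on the branches in $S$, with $\omega'=x^2\omega$. This form has
poles of order $d_i+1\ge3$, and $J^{\perp'}=\prod t_i^{d_i}\C\{t_i\}$. The
maximal ideal of $U_1$ is supported on $S$. Let $P\subset J$ be its
preimage, and put $A=\C+P$. Then
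\[
P^2\subset P,\qquad \dim P/J^{\perp'}\le2,
\]
and $M$ projects into $xA$. Consequently $(xA)^\perp=xA^{\perp'}$ lies in
$M$, and hence in $xA$. This gives
\[
P^{\perp'}=(A\cap J)^{\perp'}=A^{\perp'}+J^{\perp'}\subset A .
\]
Also $P^{\perp'}\subset J$, so $P^{\perp'}\subset P$. The equality
$\lambda(U)=0$ gives $x\in P^{\perp'}$, and $x\notin J^{\perp'}$ by
\eqref{eq:kinds}.

If $P^{\perp'}=P$, then Lemma~\ref{lem:twist}(b) applies. Otherwise
$\dim P/J^{\perp'}=2$ and $\dim P^{\perp'}/J^{\perp'}=1$. Then
$\dim J/P=1$, so $A$ has genus one and $\delta(A)=|S|$. Moreover
\[
\sum_{i\in S}(d_i-1)=\dim J/J^{\perp'}=3,
\]
so $|S|\le3$. For each $i\in S$, the element $t_i^{d_i-a_i}$ of $J$ is not
orthogonal to $x$, so it does not lie in $P$. Every conductor exponent of
$A$ is therefore at least two, which forces $A$ to be Gorenstein. A
Gorenstein singularity of genus one with at most three branches is a cusp,
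a tacnode, or a planar triple point \cite[Appendix~A]{S11}. Hence
Lemma~\ref{lem:twist}(a) applies.
\end{proof}

\subsection*{Cones over self-associated sets}
Suppose that all $c_i=3$, so that $r=2n$ with $n=g(R)-1$. Choose
coordinates with $\omega=dt_i/t_i^3$. Then $M/J^2$ is a Lagrangian subspace
$L$ of $J/J^2=\C^{2n}$, and $R=R_L$ by Lemma~\ref{lem:M}. Only the
$2$-jets of the coordinates matter, and these can be realized by
projective coordinates on $\bbP^1$. So any curve formed by $2n$ projective
lines that meet only at this singularity is isomorphic to $X_L$.

The next statement is a consequence of known results. We include the
argument for completeness.

\begin{proposition}
\label{prop:cones}
For $n\le7$, every $R_L$ is smoothable. For $n=8$, a general $R_L$ is not
smoothable.
\end{proposition}

\begin{proof}
Smoothability of $X_L$ is a closed condition, so we may take $L$ general.
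Then $L$ is indecomposable, and Lemma~\ref{lem:edim} gives
$e(R_L)\le\max(2,n)$. This settles $n\le4$. For $n\ge3$, it also shows that
$R_L$ is generated by its linear forms, so it is the cone over $\Gamma_L$.

For $n=5$ we follow the classical description recalled in
\cite[\S9]{EP00}. Let $E\subset\bbP^4$ be an elliptic normal quintic, and
let $\Gamma$ be its transversal intersection with a quadric $Q=0$. By
adjunction, the cone over $\Gamma$ is Gorenstein with all $c_i=3$. It is
smoothed by the curves $Q=\eps$ in the cone over $E$. No linear syzygy
among the quadrics through $\Gamma$ involves $Q$, whereas the linear
syzygies of the Pfaffian ideal of $E$ involve its whole space of quadrics.
Thus $\Gamma$ determines $E$. These sets therefore depend on
$1+9=\binom52$ parameters, and they include the general $\Gamma_L$.

For $n=6$ and $n=7$, Petrakiev proved that a general $\Gamma_L$ is a
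transversal linear section of the spinor tenfold in $\bbP^{15}$ and of
$G(2,6)\subset\bbP^{14}$, respectively \cite{P09}. By Bertini's theorem, it
is a hyperplane section $\ell=0$ of a smooth curve section, which is
arithmetically Cohen--Macaulay. The curves $\ell=\eps$ in the cone over
that curve give a smoothing.

Now let $n=8$. Take $X\in\cG_9$ and a section $\omega$ of its dualizing
bundle whose zero scheme consists of sixteen distinct smooth points $z_i$.
Choose local coordinates with $\omega=w_i\,dw_i$, and set
\[
L(X,\omega)=\big\{\big((\alpha/dw_i)(z_i)\big)_i :
\alpha\in H^0(X,\omega_X)\big\}\subset\C^{16}.
\]
This space has dimension eight, and it is isotropic by the residue theorem
for $\alpha^2/\omega$. Up to signs and permutations of the coordinates, it
is well defined and varies continuously in families. For $X_L$ and
$\omega=-dt_i/t_i^3$ it equals $L$. Sections of the dualizing bundle extend
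over any deformation. So if $X_L$ is smoothable, then $L$ is a limit of
spaces $L(C,\omega)$, where $C$ is smooth and $(C,\omega)$ is general. It
remains to show that these spaces depend on fewer than $\binom82=28$
parameters.

The set $\Gamma_{L(C,\omega)}$ is a general hyperplane section of the
canonical curve $C$. It is in linearly general position, so $L(C,\omega)$
is indecomposable. For indecomposable $L$, the projective equivalence class
of $\Gamma_L$ determines $L$ up to finitely many choices. Indeed, if $T$ is
an invertible diagonal matrix and $TL$ is Lagrangian, then $T^2L=L$, so
$T^2$ is scalar.

By Mukai's theorem \cite{Mu10}, a general canonical curve of genus nine is
a transversal linear section of the six-dimensional Lagrangian Grassmannian
$LG(3,6)\subset\bbP^{13}$. Its general hyperplane section is therefore cut
out on $LG(3,6)$ by a general $\bbP^7$. These linear spaces depend on $48$
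parameters, and a general one is spanned by eight general points of
$LG(3,6)$. The identity component of its stabilizer in $\mathrm{Sp}_6$
fixes each of those points, so it is trivial. (The stabilizers of two,
three and four general Lagrangian subspaces of $\C^6$ are $\mathrm{GL}_3$,
$\mathrm O_3$ and a finite group.) The sections thus depend on at most
$48-\dim\mathrm{Sp}_6=27$ parameters.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Choose a curve $X$ of least complexity in the given open substack. A
deformation of one singular point extends to a deformation of $X$ that is
locally trivial elsewhere, and the nearby fibers stay in the open substack.
So no singularity of $X$ can be simplified. Now apply
Propositions~\ref{prop:reduction} and~\ref{prop:cones}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~{\rm (i)}]
Condition (a) of Theorem~\ref{thm:dense} requires $g(R)\ge9$, and condition
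(b) requires $g(R)\ge10$. By \eqref{eq:genus}, neither can occur for
$g\le8$. Hence $\cM_g$ is dense in $\cG_g$. The statement about
singularities follows, since $R$ occurs on a curve of arithmetic genus
$g(R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~{\rm (ii)}]
Let $X\in\cG_9$ be a singular curve as in Theorem~\ref{thm:dense}. By
\eqref{eq:genus}, it has a single singular point $R_L$, of genus nine, and
each branch lies on its own smooth rational component. Thus $X\cong X_L$.
So the union of the two irreducible loci in the statement is dense in
$\cG_9$. The closure of $\cM_9$ does not contain the general $X_L$, by
Proposition~\ref{prop:cones}. The closure of the second locus contains no
smooth curve. Hence there are exactly two components.

For $g>9$, attach a smooth curve of genus $g-9$ to a general $X_L\in\cG_9$
at a node. The result is not smoothable.
\end{proof}

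\section{Examples and Remarks}
\label{sec:ex}

We illustrate the deformations used above, show that the Gorenstein
hypothesis is needed, and indicate what remains open.

\begin{example}[Simplifying $E_8$]
The singularity $E_8$ has one branch, with $a=3$ and $c=8$.
Lemma~\ref{lem:split} gives conductor exponents $(5,3)$, and a second
application gives $(2,3,3)$. Lemma~\ref{lem:two} then removes the first
branch. This recovers the adjacencies $E_8\to E_7\to D_6\to A_5$. The last
singularity is $R_L$ with $n=1$.
\end{example}

\begin{example}[The Gorenstein condition is necessary]
Without this condition, smoothability already fails in genus three, by the
examples of lines in general position in \cite{Pi74,G82}. Take fifteen
branches and $R=\C+V$, where $J^2\subset V\subset J$ and $V$ is general of
codimension three in $J$. Let $X$ be the corresponding union of fifteen
projective lines. Its three dualizing differentials map the points at
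infinity to fifteen general points of $\bbP^2$. If $X$ were smoothable,
these points would lie on a limit of canonical plane quartics. However, no
quartic passes through fifteen general points.
\end{example}

\begin{remark}[Contractions of multiscale differentials]
Every smoothable Gorenstein singularity $R$ other than a node is obtained
from the contraction of \cite{CC24}. To see this, realize $R$ as the only
singular point $q$ of a curve $X$ of genus $g(R)$. Take the principal parts
of a local generator of $\omega_X$ and discard the simple poles. They
define a global section that still generates at $q$. Extend it along a
smoothing $\cX$. After a base change, mark its zeros, and mark three more
sections through each component of $X$ as zeros of order $0$.

After a further base change, the stable pointed model maps to $\cX$, and it
carries a limit multiscale differential. The components of $X$ lie at one
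level $i$, and the components over smooth points of $X$ lie below it.
Consider a component of lowest level among those over $q$. If it were not
above level $i$, its differential would have no zeros and a pole at every
node, contrary to stability. So the components above level $i$ are exactly
those over $q$. Since $\cX$ is normal, contracting them recovers $\cX$
near $q$.

By Theorem~\ref{thm:main}, these contractions therefore give all Gorenstein
singularities of a given positive genus if that genus is at most eight.
They do not give the general $R_L$ of genus nine.
\end{remark}

\begin{remark}[The second component in genus nine]
A general $X_L\in\cG_9$ is a cone in $\bbP^8$ with a nine-dimensional
automorphism group. The second component of the stack therefore has
dimension $28-9=19$, while $\cM_9$ has dimension $24$. So it cannot be
detected by exhibiting a family of singular curves larger than $\cM_9$,
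which is the method of \cite{M75}.
\end{remark}

\begin{remark}[Higher genus and rigid singularities]
We do not determine the components of $\cG_g$ for $g\ge10$. The proof of
Proposition~\ref{prop:reduction} uses $\dim U^2\le3$ to restrict the
possibilities for $U$, and larger values would require further deformations
of blocks. We do not know the first genus in which case (b) of
Theorem~\ref{thm:dense} is needed.

We also leave open whether rigid reduced curve singularities exist. A
Gorenstein curve singularity is rigid exactly when its K\"ahler
differentials are torsion-free. Gao has constructed singular curves with
torsion-free differentials \cite{Ga26}, but they are not Gorenstein. The
singularities $R_L$ of genus nine vary in moduli, so
Theorem~\ref{thm:main} shows that a rigid Gorenstein example would have
genus at least ten.
\end{remark}

\end{document}
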